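\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lo}{\mathrm L}
\newcommand{\hi}{\mathrm H}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\Acc}{\mathcal A}

\title{Selective Peer Feedback: A Short Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should a forecaster be told of some agreements with a colleague and of
no disagreements? Lukyanov (2026) gives conditions under which a rule of this
kind is the only one that maximises the accuracy of the eventual decision.
His proof reduces the set of policies to two boundaries and compares values
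along each. We give a shorter, self-contained proof in which one chord
inequality bounds the value of every policy directly. It recovers all the
conclusions of the theorem and shows that two of its hypotheses follow from
the others.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Imagine two analysts who have each filed a forecast of whether a firm will
default. Both care about appearing able, and both will file again after
further research. An editor can tell one of them what the other wrote. News
of agreement tempts her to ignore contrary findings. But if agreements are
often passed on, then hearing nothing is a warning, and she becomes readier
to change her forecast. How should the editor weigh these effects?

The main theorem of \citet[Theorem~5.1]{Lukyanov2026} answers this question
under a list of inequalities on the parameters. The editor should conceal
all disagreements and pass on agreements at the lowest rate at which an
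analyst who hears nothing always follows her new evidence. Lukyanov calls
this rule \emph{disciplinary silence}. His proof first shows that value is
affine along rays in the square of policies, which leaves two boundaries to
examine. One is handled by a rational identity for the difference in values.
The other requires a case distinction and a quadratic bound.

We show that the comparison can be made directly. Call the probability that
a less able analyst ignores contrary evidence her persistence. Beyond a
cutoff, persistence is a concave function of the support that feedback gives
to her first forecast. It therefore lies above any chord that starts at or
beyond the cutoff and ends at revealed agreement. Written in terms of the
two probabilities of concealment, this inequality bounds exactly the term
that measures the benefit of concealing agreements. One substitution
disposes of every policy that discloses agreements at least as often as
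disagreements. A second disposes of the rest
(Theorem~\ref{thm:optimality}). The reduction to boundaries, the rational
identity and the quadratic bound are not needed.

The argument also uses fewer assumptions. The original theorem assumes that
disciplinary silence is better than giving no feedback ($g>0$ below), and
that persistence is sufficiently more costly after disagreement than after
agreement ($K\geq\gamma J$). Here both are conclusions.

We prove all the supporting results as well, and two of them become shorter.
Convexity is read from the order of six zeros and poles, with no residue to
compute. The incentive constraints on final reports, on and off the
equilibrium path, all follow from one pair of inequalities.

\subsection{Related literature}\label{subsec:literature}

The model, the theorem and most of the notation are from
\citet{Lukyanov2026}, whose proof is the only earlier one we know. Several of
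his ideas are retained. They are the passage to convexity through partial
fractions and a positive third derivative, the decomposition of the gain
from a truthful first report, the piecewise linear formula for accuracy, and
the use of secants of the response curve. Of our two chords, the second
appears in his proof. The first spans the whole range of persistence, whereas
his stops at the level reached without feedback. The longer chord is what
removes the assumption $g>0$. The incentive to stand by an early report in a
model with two signals was studied by \citet{Li2007}.

Bounding the value of information by a line through the beliefs that a
candidate policy induces is the concavification method of
\citet{AumannMaschler1995} and \citet{KamenicaGentzkow2011}.
\citet{DworczakKolotilin2024} develop its dual form, and
\citet{KishishitaTsujita2026} apply the method to feedback that precedes
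cheap talk. Our first chord is a bound of this kind. That interlacing zeros
and poles give residues of one sign is classical; \citet{Baker2020} gives an
exposition. None of these results is assumed below.

Section~\ref{sec:environment} describes the game.
Sections~\ref{sec:response} and~\ref{sec:cost} find the equilibrium and its
accuracy under each policy. Section~\ref{sec:optimal} proves the theorem.

\section{Environment and the platform's problem}\label{sec:environment}

\subsection{Experts, signals and feedback}

The state is $0$ or $1$, each with probability one half. Experts A and B
privately know their abilities $\tau\in\{\lo,\hi\}$. Each ability is high
with probability $\omega\in(0,1)$, independently of the other and of the
state. At dates $t=1,2$ an expert of type $\tau$ sees a private binary signal
that is correct with probability $p_{\tau t}$ in either state, where
$1/2<p_{\lo t}<p_{\hi t}<1$. Signals are independent conditional on the
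state and abilities. Put
\[
 \kappa_{\tau t}=\frac{p_{\tau t}}{1-p_{\tau t}},\qquad
 \eta_\tau=\frac{\kappa_{\tau2}}{\kappa_{\tau1}},\qquad
 q=\omega p_{\hi1}+(1-\omega)p_{\lo1},\qquad
 \gamma=\frac q{1-q}.
\]
As in Lukyanov's theorem, we assume throughout that $\eta_\hi>\eta_\lo>1$.

Each expert files a binary report after each of her signals. A platform
publicly commits in advance to a policy $\pi=(\alpha,\delta)\in[0,1]^2$.
Between the two rounds, B is shown A's first report with probability
$\alpha$ if it matches her own and with probability $\delta$ if it does not.
Otherwise she receives \emph{silence}. The experts learn nothing else about
each other. \emph{Sealing} is $\mathsf S=(0,0)$ and \emph{full disclosure} is
$\mathsf F=(1,1)$.

The \emph{record} consists of the four reports and the platform's message. A
Bayesian decision maker reads it and guesses the state. The platform
maximises \emph{accuracy} $\Acc^\pi$, the probability of a correct guess.
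Each expert maximises her expected wage. This wage is the posterior
probability that her ability is high, given the record and the true state.

\subsection{The equilibrium class}

An expert's \emph{branch} is what she learns from the platform. For B it is
revealed agreement, revealed disagreement or silence, and A has a single
uninformative branch. Branches that the policy makes impossible are omitted.

Policies are compared within Lukyanov's class of \emph{regular-monotone}
sequential equilibria. In these, first reports are truthful and final
reports equal second signals, with one exception. On branch $j$, a low type
whose signals conflict repeats her first report with a probability
$h_j\in[0,1)$ that does not depend on the label of that report. We call
$h_j$ her \emph{persistence}. Play after a false first report need only be
optimal. Let $\Delta_{i\tau}$ be the gain to expert $i$ of type $\tau$ from
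reporting her first signal truthfully, relative to lying and then continuing
optimally.

\section{Reputation and reporting}\label{sec:response}

Wages depend on how much persistence the market expects. We first study this
dependence and then find the rate that is consistent with it on each branch.

\subsection{Wages and the response curve}

An expert's two reports are correct or incorrect in one of the patterns
$CC$, $CI$, $IC$, $II$. With persistence $h$, and averaging over ability,
these patterns have the respective probabilities
\[
 A_h=A_0+\ell h,\qquad B_h=B_0-\ell h,\qquad
 C_h=C_0-mh,\qquad D_h=D_0+mh.
\]
Here $A_0,B_0,C_0,D_0$ are the probabilities of the same patterns for her
signals, and
\[
 \ell=(1-\omega)p_{\lo1}(1-p_{\lo2}),\qquad
 m=(1-\omega)(1-p_{\lo1})p_{\lo2}=\eta_\lo\ell.
\]
Note that $A_h+B_h=q$ and $C_h+D_h=1-q$. The quantities
\begin{equation}\label{eq:KL}
 K=mA_h-\ell D_h,\qquad L=\ell C_h-mB_h
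\end{equation}
do not depend on $h$. We have $K>0$ because $m>\ell$ and $A_0>D_0$. At $h=1$
only high types revise, so $C_1=\eta_\hi B_1$ and
$L=\ell B_1(\eta_\hi-\eta_\lo)>0$.

Let $W_\chi(h)$ be the posterior probability of high ability given pattern
$\chi$. It is a positive constant divided by the probability of the pattern;
for instance, $W_{CC}(h)=\omega p_{\hi1}p_{\hi2}/A_h$. Define
\[
 G_C=W_{CC}-W_{CI},\qquad G_I=W_{IC}-W_{II},\qquad
 r=\eta_\lo\frac{G_I}{G_C},\qquad r_0=r(0).
\]
We call $r$ the \emph{response curve}. At $h=0$, changing the date-$t$ report
from incorrect to correct multiplies the odds of high ability by
$\kappa_{\hi t}/\kappa_{\lo t}>1$. Hence $G_C(0)$, $G_I(0)$ and
$W_{CI}(0)-W_{II}(0)$ are positive.

\begin{lemma}\label{lem:response}
On $[0,1]$, $G_I$ is positive and $G_C$ has the sign of $h^\dagger-h$ for
some $h^\dagger\in(0,1)$. On $[0,h^\dagger)$, $r$ increases strictly and
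continuously from $r_0$ to infinity. It is convex there if $r''(0)\geq0$.
\end{lemma}

\begin{proof}
Let $h$ range over the real line. The function $A_hB_hG_C(h)$ is affine. It
is positive at $0$ and negative at $1$, where $W_{CI}=1$, so it has a zero
$h^\dagger\in(0,1)$. The function $C_hD_hG_I(h)$ is also affine. It is
positive at $0$ and negative where $D_h=0$, so it has a zero
$h_-\in(-D_0/m,0)$. This proves the first assertion and shows that $r$ is a
positive multiple of
\[
 \frac{(h-h_-)A_hB_h}{(h^\dagger-h)C_hD_h}.
\]
Since $K$, $B_1$ and $L$ are positive, the zeros and poles alternate:
\[
 -A_0/\ell<-D_0/m<h_-<h^\dagger<B_0/\ell<C_0/m.
\]
The sign of $r$ changes at these six points and nowhere else. Being positive
just to the left of $h^\dagger$, it is positive just to the left of each of
its three poles $b_k$. Thus
$r(h)=\text{constant}+\sum_k w_k/(b_k-h)$ with every $w_k>0$. Term by term,
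$r'>0$ and $r'''>0$, and the remaining assertions follow.
\end{proof}

\subsection{Equilibrium under every policy}

Suppose the other expert's first report is truthful. Let $c_j$ and $d_j$ be
the probabilities of branch $j$ when an expert's submitted first report is
correct and incorrect, respectively. They do not depend on whether that
report was truthful. The ratio $\lambda_j=c_j/d_j$ is $1$ for A. For B it is
$\gamma$ after revealed agreement and $1/\gamma$ after revealed disagreement.
After silence it is
\begin{equation}\label{eq:silence}
 \lambda_N=\frac{\gamma x+y}{x+\gamma y}\in[1/\gamma,\gamma],
 \qquad\text{where }x=1-\alpha,\quad y=1-\delta.
\end{equation}
From now on assume
\begin{equation}\label{eq:region}
 1/\gamma<r_0<1,\qquad \gamma r_0\leq\eta_\lo,
\end{equation}
and define $0<s<f<h^\dagger$ by $r(s)=1$ and $r(f)=\gamma$.

\begin{proposition}\label{prop:equilibrium}
Every policy has a regular-monotone equilibrium. In any such equilibrium,
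$h_j$ is the unique solution in $[0,f]$ of
\begin{equation}\label{eq:persistence}
 r(h_j)=\max\{\lambda_j,r_0\}.
\end{equation}
A truthful low type with conflicting signals is indifferent between her
final reports exactly when $\lambda_j\geq r_0$. For both experts and both
types,
\begin{equation}\label{eq:initial}
 \Delta_{i\tau}\geq(2p_{\tau1}-1)\{W_{CI}(0)-W_{II}(0)\}>0.
\end{equation}
\end{proposition}

\begin{proof}
Consider strategies of the regular-monotone form. Given the state and
abilities, the probability of a record is the product of the two experts'
pattern probabilities and the probability of the message given the first
reports. An expert's ability enters only her own factor, so her wage on
branch $j$ is $W_\chi(h_j)$. High types file every pair of reports with
positive probability in both states. Hence every record that the policy
allows is on the equilibrium path, even if a deviation leads to it. Wages
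and beliefs are therefore given by Bayes' rule and are the limits of those
under any vanishing trembles.

If an expert's own signals put odds $o$ on her submitted report being
correct, her gain from repeating it has the sign of
$o\lambda_jG_C(h_j)-G_I(h_j)$. For a truthful low type with conflicting
signals, $o=1/\eta_\lo$. Her gain must be nonpositive since $h_j<1$, and it
must vanish if $h_j>0$. By Lemma~\ref{lem:response}, this is equivalent to
\eqref{eq:persistence}, and the gain is then zero exactly when
$\lambda_j\geq r_0$.

At these rates $\lambda_jG_C/G_I=\eta_\lo\min\{1,\lambda_j/r_0\}$. Since
$\lambda_j\geq1/\gamma$ and $\gamma r_0\leq\eta_\lo$,
\begin{equation}\label{eq:sandwich}
 G_I(h_j)\leq\lambda_jG_C(h_j)\leq\eta_\lo G_I(h_j).
\end{equation}
An expert's two signals together always favour the second, with odds
$\eta_\tau$ or $\kappa_{\tau1}\kappa_{\tau2}$. So $o\geq\eta_\lo$ if the
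second signal matches her submitted report, and $o\leq1/\eta_\lo$ if it does
not. By \eqref{eq:sandwich}, reporting the second signal is optimal at every
history, including those after a lie.

We can thus evaluate either first report as if the second signal will be
reported. Conditional on the first report being correct and incorrect, the
expected wages are
\[
 T=\sum_jc_j\{W_{CI}(h_j)+p_{\tau2}G_C(h_j)\},\qquad
 T'=\sum_jd_j\{W_{II}(h_j)+p_{\tau2}G_I(h_j)\},
\]
and $\Delta_{i\tau}=(2p_{\tau1}-1)(T-T')$. By \eqref{eq:sandwich},
$c_jG_C(h_j)\geq d_jG_I(h_j)$. Also $W_{CI}$ increases, $W_{II}$ decreases,
and $\sum_jc_j=\sum_jd_j=1$. This gives \eqref{eq:initial}, so truthful first
reports are optimal.
\end{proof}

Inequality \eqref{eq:sandwich} has a plain meaning. Reputation and feedback
together tilt an expert towards her first report, but never by more than her
own signals favour the second.

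\section{What persistence costs the decision maker}\label{sec:cost}

By Proposition~\ref{prop:equilibrium}, A's persistence is $s$. B's is $f$
after revealed agreement, zero after revealed disagreement, and some
$h_N\in[0,f]$ after silence. To see how these rates affect accuracy, we ask
whom the decision maker believes when the final reports differ. Put
\[
 J=mC_s-\ell B_s,\qquad
 \varphi(h)=
 \begin{cases}
  Kh,&h\leq s,\\
  Ks-L(h-s),&h\geq s.
 \end{cases}
\]

\begin{lemma}\label{lem:accuracy}
Suppose $\gamma\geq\eta_\lo$ and $A_sB_f>D_sC_f$. Then $J>L>0$ and
$K>\gamma J$, and every policy $\pi\neq\mathsf F$ satisfies
\begin{equation}\label{eq:accuracy}
 \Acc^\pi-\Acc^{\mathsf F}=xJ(f-h_N)-y\varphi(h_N).
\end{equation}
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:KL} at $s$. Since $m=\eta_\lo\ell$ and
$A_s+B_s=\gamma(C_s+D_s)$,
\begin{align*}
 J-L&=(m-\ell)(B_s+C_s)>0,\\
 K-\gamma J&=\ell\{(\gamma\eta_\lo-1)D_s+(\gamma-\eta_\lo)B_s\}>0.
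\end{align*}

Given the first reports, the message is independent of the state. The
decision maker therefore multiplies the odds supplied by the two experts. An
expert with persistence $h$ supplies odds $u_h=A_h/D_h$ for her final report
if she repeats, and $v_h=C_h/B_h$ if she revises. Since $K,L>0$, the odds
$u_h$ decrease in $h$, while $v_h$ increase and exceed $m/\ell>1$. By
assumption $u_s>v_f$. Also $u_f>v_s$, because
\[
 A_fB_s-D_fC_s=A_sB_f-D_sC_f+(f-s)\ell(1-q)(\gamma-\eta_\lo)>0.
\]
So if B has persistence $h\in[0,f]$, then $u_s>v_h>1$ and $u_h>v_s>1$. The
decision maker accepts a common final report, and she believes an expert who
repeats over one who revises.

When the first reports agree, she thus adopts their common value unless both
experts revise. The probability of initial agreement and a correct guess is
\[
 U(h)=q^2-B_sB_h+C_sC_h=U(0)-Jh.
\]
When the first reports differ and $h\leq s$, we have $u_h\geq u_s$ and
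$v_s\geq v_h$. It is then optimal to adopt B's first report unless A repeats
and B revises. For $h\geq s$ the experts exchange roles. The probability of
initial disagreement and a correct guess is therefore
\[
 V(h)=q(1-q)+
 \begin{cases}
  A_sC_h-D_sB_h,&h\leq s,\\
  A_hC_s-D_hB_s,&h\geq s,
 \end{cases}
\]
which equals $V(0)-\varphi(h)$ by \eqref{eq:KL}. Finally,
$\Acc^\pi=\alpha U(f)+\delta V(0)+xU(h_N)+yV(h_N)$ and
$\Acc^{\mathsf F}=U(f)+V(0)$. Subtraction gives \eqref{eq:accuracy}.
\end{proof}

The first term in \eqref{eq:accuracy} is the benefit of concealing
agreements, which lowers persistence from $f$ to $h_N$. The second is the
effect of concealing disagreements, which raises it from zero to $h_N$.

\section{The optimal feedback rule}\label{sec:optimal}

Disciplinary silence is the policy $\pi^{\DS}=(\alpha^{\DS},0)$ at which
$\lambda_N=r_0$. By \eqref{eq:silence} and \eqref{eq:region},
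\[
 \alpha^{\DS}=\frac{1-r_0}{q-(1-q)r_0}\in(0,1).
\]
As in \citet{Lukyanov2026}, define
\[
 g=(J+K)s-Jf\alpha^{\DS},\qquad
 M=(2-q)g+(1-q)(J-L)(f-s)-Ks.
\]
The hypotheses below are those of his Theorem~5.1 with $K\geq\gamma J$ and
$g>0$ deleted. (His $Q_0$ is $r_0/\eta_\lo$.)

\begin{theorem}\label{thm:optimality}
Suppose $\eta_\hi>\eta_\lo>1$, condition \eqref{eq:region} holds, and
\[
 \gamma\geq\eta_\lo,\qquad A_sB_f>D_sC_f,\qquad r''(0)\geq0,\qquad M\geq0.
\]
Then every policy in $[0,1]^2$ has a regular-monotone equilibrium, all four
first-report incentives satisfy \eqref{eq:initial}, and $\pi^{\DS}$ is the
only policy that maximises accuracy. Its gains are
\[
 \Acc^{\DS}-\Acc^{\mathsf S}=g\geq(K-\gamma J)s>0,\qquad
 \Acc^{\DS}-\Acc^{\mathsf F}=Jf(1-\alpha^{\DS})>0.
\]
Under $\pi^{\DS}$, B's low type is indifferent after silence and conflicting
signals, and zero is the only equilibrium persistence on that branch within
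the class.
\end{theorem}

\begin{proof}
The statements about equilibrium follow from
Proposition~\ref{prop:equilibrium}. Write $x_0=1-\alpha^{\DS}$, $P=Jfx_0>0$
and $\Gamma=\Acc^\pi-\Acc^{\mathsf F}$. By \eqref{eq:accuracy}, $\Gamma=P$
under disciplinary silence, and under sealing
\begin{equation}\label{eq:sealing}
 \Gamma=J(f-s)-Ks=P-g.
\end{equation}
These are the two formulas for the gains. It remains to bound $g$ and to
show that $\Gamma<P$ for every $\pi\notin\{\pi^{\DS},\mathsf F\}$.

Fix $\pi\neq\mathsf F$ and write $h=h_N$. Take $a\in[0,h]$ with $a<f$. The
convex function $r$ lies below its chord on $[a,f]$, and
$\lambda_N\leq r(h)$. Hence
\begin{equation}\label{eq:chord}
 \frac{f-h}{f-a}\leq\frac{\gamma-\lambda_N}{\gamma-r(a)},
 \qquad\text{where}\quad
 \gamma-\lambda_N=\frac{(\gamma^2-1)y}{x+\gamma y}.
\end{equation}

\emph{Suppose $x\leq y$.} Then $\lambda_N\leq1$, so $h\leq s$. Take $a=0$.
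Since $r_0$ is the value of $\lambda_N$ at $(x,y)=(x_0,1)$, inequality
\eqref{eq:chord} reads $(x+\gamma y)(f-h)\leq(x_0+\gamma)yf$, or
\[
 x(f-h)\leq y(x_0f+\gamma h).
\]
Substituting in \eqref{eq:accuracy} and using $K>\gamma J$,
\begin{equation}\label{eq:first}
 \Gamma\leq y\{P-(K-\gamma J)h\}\leq P.
\end{equation}
If $\Gamma=P$, then $y=1$ and $h=0$, so $\Gamma=xJf$ and $x=x_0$. At sealing,
\eqref{eq:sealing} and \eqref{eq:first} give $g\geq(K-\gamma J)s>0$.

\emph{Suppose $x>y$.} Then $h>s$. With $a=s$, inequality \eqref{eq:chord}
reads $h-s\geq t(f-s)$, where $t=(x-y)/(x+\gamma y)\in(0,1]$. Since $xJ>yL$,
the right side of \eqref{eq:accuracy} decreases in $h$ on $[s,f]$. Replace
$h$ there by $s+t(f-s)$, and use $x(1-t)=y(1+\gamma t)$ and
\eqref{eq:sealing}, to obtain
\[
 \Gamma\leq y\{P-g+t(\gamma J+L)(f-s)\}.
\]
Eliminating $Ks$ from the definition of $M$ by \eqref{eq:sealing} gives
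\[
 (1+\gamma)M=g+(1+\gamma)P-(\gamma J+L)(f-s).
\]
Since $M\geq0$ and $tg\leq g$, we conclude that
\[
 \Gamma\leq P\{y+t(y+\gamma y)\}<P\{y+t(x+\gamma y)\}=Px\leq P.
 \qedhere
\]
\end{proof}

The first case explains the form of the rule. Conditional on B's first
report being wrong, the likelihood ratio of her feedback has mean one under
every policy. Persistence, as a function of that ratio, lies on or above the
line through $(r_0,0)$ and $(\gamma,f)$. Disciplinary silence uses only these
two points, so it minimises the expected persistence of an expert who was
wrong at first. The inequality $K>\gamma J$ turns this into a ranking by
accuracy whenever $\alpha\geq\delta$. The condition $M\geq0$ is used only for
$\alpha<\delta$, where silence supports the first report and the decision
maker resolves disagreements differently.

\section{Conclusion}\label{sec:conclusion}

What makes disciplinary silence optimal? Above the cutoff, persistence is
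concave in the strength of the feedback, so the platform gains by splitting
that feedback into outright confirmation and a silence just discouraging
enough to secure revision. A chord inequality expresses this gain for all
policies at once. It also shows that the advantage over sealing need not be
assumed.

Lukyanov verifies his hypotheses on an open set of parameters, and ours hold
wherever his do. They remain sufficient conditions. We have not determined
the exact set of parameters on which disciplinary silence is optimal.

\end{document}
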